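\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conv}[thm]{Convention}

\newcommand{\Zi}{\mathbb{Z}[i]}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Maj}{\mathfrak{M}}
\newcommand{\tN}{\tilde{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\title[An elementary proof of a structure theorem]{An elementary proof of the structure theorem for multiplicative functions over the Gaussian integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Sun splits every multiplicative function of modulus one on the Gaussian integers into an approximately periodic part, a part with very small $U^{3}$-norm, and a small error. We give a short, self-contained proof. It uses the Tur\'an--Kubilius inequality, ordinary Fourier analysis, the Cauchy--Schwarz inequality and the pigeonhole principle. No higher order inverse theorem, nilmanifold or sumset estimate is needed. The same argument treats all the norms $U^{d}$.
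\end{abstract}

\maketitle

\section{Introduction}

\subsection{Structure theory for multiplicative functions}
To make a general bounded function small in a Gowers norm, one has to subtract a nilsequence from it. For the following class of functions, something much simpler can be subtracted.

\begin{defn}[Multiplicative function]
Let $\M$ be the compact group of functions $\chi$ from $\Zi\setminus\{0\}$ to the unit circle such that $\chi(mn)=\chi(m)\chi(n)$ for all $m,n$. We put $\chi(0)=0$.
\end{defn}

Frantzikinakis and Host \cite{FH0,FH} proved that a bounded multiplicative function on $\N$ is Gowers uniform after an approximately periodic function is removed. Sun \cite[Theorem 2.6]{S1} proved the corresponding theorem for $\M$ and the $U^{3}$-norm. He deduced that in every finite coloring of $\Zi$ there are distinct nonzero $x,y$ of the same color with $x^{2}-y^{2}$ a square. Later he extended the structure theorem to all degrees and all number fields \cite{S2}.

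These proofs, which are the only ones we know of, share a plan. An inverse theorem \cite{GTZ,Sz} produces a nilsequence. The factorization theorem of Green and Tao \cite{GT} makes it equidistributed. K\'atai's criterion \cite{K} then leads to a difficult problem about orbits on the square of a nilmanifold.

We prove Sun's structure theorem without any of this machinery. The statement is Theorem \ref{main}. We allow every degree $d\geq 2$, since this costs only notation.

\subsection{Outline and method of the paper}
Here is the idea for $d=3$. If $\chi$ has large $U^{3}$-norm, then for many $h$ the function $\chi(x)\overline{\chi}(x+h)$ has a large Fourier coefficient at some frequency $\xi(h)$. If $\xi$ is constant on a set of positive density, then $\chi$ has large $U^{2}$-norm, and we are back in classical Fourier analysis. So this is what we aim to show.

We restrict $x$ to the multiples of a prime $p$, use multiplicativity, and apply the Cauchy--Schwarz inequality once. It follows that, for many triples $(t,h,p)$, the function $\chi(n)\overline{\chi}(n-t)$ has a large Fourier coefficient at $p(\xi(h)-\xi(h+pt))$. This function depends on neither $h$ nor $p$, and it has few large Fourier coefficients. So for fixed $t$ there is a single $\eta$ with
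\begin{equation}\label{idea}
p\bigl(\xi(h)-\xi(h+pt)\bigr)\approx\eta
\end{equation}
for many pairs $(h,p)$. Among these pairs we find four of the form
\[
(h,p),\quad (h,p+r_{1}),\quad (h-r_{2}t,p+r_{2}),\quad (h-r_{2}t,p+r_{1}+r_{2}).
\]
The alternating sum of $\xi(h)-\xi(h+pt)$ over these four pairs vanishes identically, whereas
\[
\frac1p-\frac1{p+r_{1}}-\frac1{p+r_{2}}+\frac1{p+r_{1}+r_{2}}\neq 0 .
\]
Clearing denominators shows that $\eta$ is close to a rational with bounded denominator. By \eqref{idea}, the difference $\xi(h)-\xi(h+pt)$ then takes boundedly many values on the pairs in question. Hence $\xi$ is often constant.

Section 2 contains the notation and the main statement. The arithmetic input is in Section 3, and two general lemmas on frequencies are in Section 4. Section 5 carries out the argument just described, and Section 6 builds the decomposition. Figure 1 shows how the results fit together.

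\begin{figure}[ht]
\[
\left.\begin{array}{l}\text{Lemma \ref{TK}}\\ \text{Lemma \ref{few}}\\ \text{Lemma \ref{rigid}}\end{array}\right\}
\to\text{Proposition \ref{key}}\to
\left\{\begin{array}{l}\text{Corollary \ref{dab}}\\ \text{Corollary \ref{lower}}\end{array}\right\}
\to\text{Theorem \ref{weak}}\to\textbf{Theorem \ref{main}}
\]
\caption{The main implications}
\end{figure}

Most of the ingredients are borrowed.
\begin{itemize}
\item The study of the map $h\mapsto\xi(h)$ is due to Gowers \cite{G}.
\item Lowering the degree of a Gowers norm by showing that differences of $\xi$ lie in major arcs is the method of Peluse \cite{P} and of Peluse and Prendiville \cite{PP,Pr} for polynomial progressions. Step 2 of Proposition \ref{key} is modeled on their dual--difference interchange, and the proof of Corollary \ref{lower} is their low rank argument.
\item Lemma \ref{TK} is a version of Elliott's dual form of the Tur\'an--Kubilius inequality \cite{E}, and Lemma \ref{few} is a weak large sieve. Matom\"aki, Radziwi{\l}{\l} and Tao \cite{MRT} combined these two tools to obtain relations between the frequencies of a multiplicative function on short intervals, and followed the relations around cycles.
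\item The cubes in Lemma \ref{rigid} are found as in Szemer\'edi's cube lemma \cite{Sze}.
\item Section 6 follows \cite{FH,S1}, with a one-parameter choice of kernels.
\end{itemize}
What we believe to be new is the relation \eqref{idea}, together with the elimination of $\xi$ from it along an additive cube of primes.

\section{Precise statement of the main theorem}

Write $R_{N}=\{a+bi\in\Zi\colon 1\leq a,b\leq N\}$. The setting is that of \cite{S1}.

\begin{conv}
An integer $\ell\geq 1$ is fixed, and all constants may depend on it. Given $N\in\N$, the least prime exceeding $100\ell N$ is called $\tN$, so that $100N<\tN\leq 200\ell N$. We identify $R_{\tN}$ with the additive group
\[
G=\Zi/\tN\Zi ,
\]
and functions on $G$ with periodic functions on $\Zi$. For $\chi\in\M$, we regard $\chi_{N}=\chi\cdot\one_{R_{N}}$ as a function on $G$. The symbol $\E$ denotes an average, taken over $G$ or a power of $G$ when no range is shown. A function is \emph{$1$-bounded} if its modulus is at most $1$.
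\end{conv}

\begin{defn}[Convolution and kernels]
For $f,g\colon G\to\mathbb{C}$, put $f*g(x)=\E_{y}f(x-y)g(y)$. A \emph{kernel} is a non-negative function on $G$ with average $1$.
\end{defn}

\begin{defn}[Fourier transform]
Let $\T=\mathbb{C}/\Zi$, and let $\Vert\theta\Vert$ be the Euclidean distance from $\theta$ to $\Zi$. Thus $\Vert q\theta\Vert\leq\vert q\vert\,\Vert\theta\Vert$ for $q\in\Zi$. Put
\[
e(z)=\exp(2\pi i\operatorname{Re}z).
\]
The characters of $G$ are the maps $x\mapsto e(\xi x)$ with $\xi$ in $\widehat{G}=\tN^{-1}\Zi/\Zi\subset\T$. We write $\widehat{f}(\xi)=\E_{x}f(x)e(-\xi x)$.
\end{defn}

\begin{defn}[Gowers uniformity norms]
Let $\mathcal{C}$ denote complex conjugation. For $k\geq 0$ and $h\in G^{k}$, put
\[
\Delta_{h}f(x)=\prod_{\omega\in\{0,1\}^{k}}\mathcal{C}^{\vert\omega\vert}f(x+\omega\cdot h),
\]
where $\vert\omega\vert=\sum_{j}\omega_{j}$ and $\omega\cdot h=\sum_{j}\omega_{j}h_{j}$. For $k\geq 1$, put $\Vert f\Vert_{U^{k}}^{2^{k}}=\E_{h\in G^{k}}\E_{x}\Delta_{h}f(x)$.
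\end{defn}

We use three standard facts. First, the definition gives
\begin{equation}\label{rec}
\Vert f\Vert_{U^{k+j}}^{2^{k+j}}=\E_{h\in G^{k}}\Vert\Delta_{h}f\Vert_{U^{j}}^{2^{j}}.
\end{equation}
Second, if $f$ is $1$-bounded, then by Parseval's identity
\begin{equation}\label{U2}
\Vert f\Vert_{U^{2}}^{4}=\sum_{\xi}\vert\widehat{f}(\xi)\vert^{4}\leq\max_{\xi}\vert\widehat{f}(\xi)\vert^{2}.
\end{equation}
Third, if $k\geq 1$ and $a_{1},\dots,a_{k}$ are $1$-bounded functions on $G^{k}$, with $a_{j}$ independent of $h_{j}$, then one application of the Cauchy--Schwarz inequality in each variable gives
\begin{equation}\label{box}
\bigl\vert\E_{h\in G^{k}}f(h_{1}+\dots+h_{k})a_{1}(h)\cdots a_{k}(h)\bigr\vert\leq\Vert f\Vert_{U^{k}}.
\end{equation}

Sun's theorem is the case $d=3$ of the following.

\begin{thm}[$U^{d}$ decomposition theorem]\label{main}
Let $d\geq 2$, $\eps>0$, $V>0$ and $F\colon\N\times\N\times\mathbb{R}^{+}\to\mathbb{R}^{+}$. There is a constant $C=C(d,F,\eps,V)$ with the following property. Let $\nu$ be a positive measure on $\M$ of mass at most $V$, and let $N\geq C$. Then there are positive integers $Q,R\leq C$ and kernels $\phi_{N,1},\phi_{N,2}$ such that every $\chi\in\M$ has a decomposition
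\[
\chi_{N}=\chi_{N,s}+\chi_{N,u}+\chi_{N,e}
\]
satisfying:

(i) $\chi_{N,s}=\chi_{N}*\phi_{N,1}$ and $\chi_{N,s}+\chi_{N,e}=\chi_{N}*\phi_{N,2}$;

(ii) $\vert\chi_{N,s}(x+Qu)-\chi_{N,s}(x)\vert\leq R/N$ for all $x\in G$ and $u\in\{1,i\}$;

(iii) $\Vert\chi_{N,u}\Vert_{U^{d}}\leq 1/F(Q,R,\eps)$;

(iv) $\E_{x}\int_{\M}\vert\chi_{N,e}(x)\vert\,d\nu(\chi)\leq\eps$.
\end{thm}

\begin{rem}
The mass of $\nu$ is not listed as a parameter in \cite{S1}, while \cite{FH} assumes that $\nu$ is a probability measure. The dependence on the mass cannot be removed; see Remark \ref{mass}. The application to partition regularity in \cite[Section 3]{S1} needs only $V=1$.
\end{rem}

\section{The Tur\'an--Kubilius Lemma}

The only fact we need about the distribution of Gaussian primes is that $\sum_{p}\vert p\vert^{-2}$ diverges. It follows by Euler's argument from unique factorization and the divergence of $\sum_{n\neq 0}\vert n\vert^{-2}$.

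\begin{lem}[Passing to multiples of primes]\label{TK}
For all $\delta>0$ and $D_{0}\geq 2$ there are $D_{1}$ and $N_{0}$ such that the following holds for $N\geq N_{0}$. Let $w\colon\Zi\to\mathbb{C}$ be $1$-bounded and supported on $R_{N}$, with $\vert\sum_{x}w(x)\vert\geq\delta N^{2}$. Then there are $D\in[D_{0},D_{1}]$ and a set $P\subset\{p\in\Zi\colon D\leq\vert p\vert<2D\}$ such that
\[
\vert P\vert\geq\frac{D^{2}}{(\log_{2}D)^{2}}\qquad\text{and}\qquad\Bigl\vert\sum_{n\in\Zi}w(pn)\Bigr\vert\geq\frac{\delta N^{2}}{8D^{2}}\quad\text{for all }p\in P.
\]
\end{lem}

\begin{proof}
For a finite set $\mathcal{B}$ of primes, write
\[
\lambda(\mathcal{B})=\sum_{p\in\mathcal{B}}\vert p\vert^{-2},\qquad X_{\mathcal{B}}(x)=\sum_{p\in\mathcal{B}}\one_{p\mid x}-\lambda(\mathcal{B}).
\]
Fix a finite set $\mathcal{P}$ of pairwise non-associate primes of modulus at least $2D_{0}$ with $\lambda(\mathcal{P})\geq 4\delta^{-2}+2$. Let $D_{1}$ be the largest of their moduli.

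For $\mathcal{B}\subset\mathcal{P}$, the Chinese remainder theorem shows that $\E_{x\in R_{N}}X_{\mathcal{B}}(x)^{2}$ tends to $\sum_{p\in\mathcal{B}}\vert p\vert^{-2}(1-\vert p\vert^{-2})$ as $N\to\infty$. Choose $N_{0}$ so that this average is at most $\lambda(\mathcal{B})$ for all $\mathcal{B}\subset\mathcal{P}$ and all $N\geq N_{0}$.

Now let $\mathcal{B}$ consist of those $p\in\mathcal{P}$ for which $\vert\sum_{n}w(pn)\vert<\delta N^{2}/(2\vert p\vert^{2})$. Then
\[
\tfrac{1}{2}\delta\lambda(\mathcal{B})\leq\bigl\vert\E_{x\in R_{N}}w(x)X_{\mathcal{B}}(x)\bigr\vert\leq\lambda(\mathcal{B})^{1/2}.
\]
So $\lambda(\mathcal{B})\leq 4\delta^{-2}$, and $\lambda(\mathcal{P}\setminus\mathcal{B})\geq 2>\sum_{j\geq 1}j^{-2}$. Hence for some $j\geq 1$ the set $P=\{p\in\mathcal{P}\setminus\mathcal{B}\colon 2^{j}\leq\vert p\vert<2^{j+1}\}$ has $\lambda(P)\geq j^{-2}$. Take $D=2^{j}$.
\end{proof}

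\section{Large sieve and rigidity lemmas}

Multiplicative functions play no part in this section.

\subsection{Large frequencies}
For $L\in\N$, let $B_{L}=\{a+bi\in\Zi\colon\vert a\vert,\vert b\vert\leq L\}$.

\begin{lem}[Few large frequencies]\label{few}
Let $\sigma>0$ and let $g\colon B_{L}\to\mathbb{C}$ be $1$-bounded. Consider the set of $\theta\in\T$ for which there is a convex set $K\subset\mathbb{C}$ with
\[
\bigl\vert\E_{n\in B_{L}}g(n)\one_{K}(n)e(-\theta n)\bigr\vert\geq\sigma .
\]
This set is covered by at most $2\sigma^{-2}$ closed balls of radius $1/(\sigma^{2}L)$.
\end{lem}

\begin{proof}
A convex set $K$ meets each row and each column of $B_{L}$ in an interval. One of the two coordinates of $\theta$ is at distance at least $\Vert\theta\Vert/\sqrt{2}$ from $\mathbb{Z}$. Summing geometric series in that direction gives
\begin{equation}\label{geom}
\bigl\vert\E_{n\in B_{L}}\one_{K}(n)e(\theta n)\bigr\vert\leq\frac{1}{2L\Vert\theta\Vert}\qquad(\theta\neq 0).
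\end{equation}
Take a maximal family $\theta_{1},\dots,\theta_{J}$ in our set whose mutual distances exceed $1/(\sigma^{2}L)$, and let $K_{1},\dots,K_{J}$ be the associated convex sets. Each $K_{j}\cap K_{j'}$ is convex. So for suitable $c_{j}$ of modulus $1$, the Cauchy--Schwarz inequality and \eqref{geom} give
\[
(J\sigma)^{2}\leq\E_{n\in B_{L}}\Bigl\vert\sum_{j=1}^{J}c_{j}\one_{K_{j}}(n)e(-\theta_{j}n)\Bigr\vert^{2}\leq J+\tfrac{1}{2}J^{2}\sigma^{2}.
\]
Thus $J\leq 2\sigma^{-2}$. By maximality, the balls centered at the $\theta_{j}$ cover the set.
\end{proof}

\subsection{Rigidity}
For $u\in G^{k}$ and $\omega\in\{0,1\}^{k}$, write $u_{\omega}=(\omega_{1}u_{1},\dots,\omega_{k}u_{k})$. For a map $\xi\colon G^{k}\to\T$, put
\[
\partial_{u}\xi(h)=\sum_{\omega\in\{0,1\}^{k}}(-1)^{\vert\omega\vert}\xi(h+u_{\omega}).
\]
When $k=0$, the group $G^{k}$ is a point and $\partial_{u}\xi=\xi$. When $k=1$, we have $\partial_{u}\xi(h)=\xi(h)-\xi(h+u)$. These are the only cases needed for $d=3$.

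\begin{lem}[Rigidity property]\label{rigid}
Let $k\geq 0$, $m=2^{k}$ and $\tau>0$. There is $D_{0}=D_{0}(k,\tau)\geq 2$ such that the following holds for $D\geq D_{0}$. Let $\xi\colon G^{k}\to\T$, $t\in G^{k}$, $\eta\in\T$ and $\rho>0$. Suppose that a set
\[
E\subset G^{k}\times\{p\in\Zi\colon D\leq\vert p\vert<2D\}
\]
has at least $\tau\vert G\vert^{k}D^{2}/(\log_{2}D)^{2}$ elements, and that
\[
\Vert p\,\partial_{pt}\xi(h)-\eta\Vert\leq\rho\qquad\text{for all }(h,p)\in E.
\]
Then there is $q\in\Zi$ with $0<\vert q\vert\leq(4D)^{2^{m}}$ and $\Vert q\eta\Vert\leq(4D)^{2^{m}}\rho$.
\end{lem}

\begin{proof}
Let $v_{1},\dots,v_{m}$ be the vectors $(-t_{\omega},1)\in G^{k}\times\Zi$, one for each $\omega\in\{0,1\}^{k}$. The function $(h,p)\mapsto\xi(h+pt_{\omega})$ is invariant under translation by $(-t_{\omega},1)$. So
\[
\Theta(h,p)=\partial_{pt}\xi(h)
\]
is a sum of $m$ functions, the $j$-th of which is invariant under translation by $v_{j}$.

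\textbf{Step 1: Finding a cube in $E$.}
Let $\mu$ be the uniform probability measure on $\Omega=G^{k}\times\{p\in\Zi\colon\vert p\vert\leq 3D\}$. Then $\mu(E)\geq\alpha$, where $\alpha=\tau/(7\log_{2}D)^{2}$. Choose $D_{0}$ so that
\begin{equation}\label{D0}
(2/\alpha)^{2^{m}}<\frac{D}{m(m+1)}\qquad\text{for all }D\geq D_{0}.
\end{equation}

Suppose that $E'\subset E$ has measure $\beta\geq 2/D$, and put $J=\lceil 2/\beta\rceil$. The sets $E'+av_{j}$ with $0\leq a<J$ lie in $\Omega$. By the Cauchy--Schwarz inequality,
\[
\sum_{0\leq a,a'<J}\mu\bigl((E'+av_{j})\cap(E'+a'v_{j})\bigr)\geq J^{2}\beta^{2}.
\]
The terms with $a=a'$ contribute $J\beta\leq J^{2}\beta^{2}/2$. So there is an integer $r$ with $1\leq r\leq 2/\beta$ and $\mu(E'\cap(E'-rv_{j}))\geq\beta^{2}/2$.

Starting from $E_{0}=E$, we apply this for $j=1,\dots,m$, as \eqref{D0} allows. We obtain sets $E_{j}=E_{j-1}\cap(E_{j-1}-r_{j}v_{j})$ with $\mu(E_{j})\geq 2(\alpha/2)^{2^{j}}$, where the $r_{j}$ are positive integers with
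\begin{equation}\label{short}
r_{1}+\dots+r_{m}<D/(m+1).
\end{equation}
Pick $(h,p)\in E_{m}$. Then all the points
\[
z_{s}=(h,p)+s_{1}r_{1}v_{1}+\dots+s_{m}r_{m}v_{m},\qquad s\in\{0,1\}^{m},
\]
lie in $E$. The last coordinate of $z_{s}$ is $p_{s}=p+s\cdot r$.

\textbf{Step 2: Eliminating $\xi$.}
The invariance of the summands of $\Theta$ gives $\sum_{s}(-1)^{\vert s\vert}\Theta(z_{s})=0$. Put
\[
\Pi=\prod_{s}p_{s},\qquad q=\sum_{s}(-1)^{\vert s\vert}\frac{\Pi}{p_{s}}.
\]
Each $\Pi/p_{s}$ is a Gaussian integer of modulus at most $(2D)^{2^{m}}$, and in $\T$ we have
\[
q\eta=\sum_{s}(-1)^{\vert s\vert}\frac{\Pi}{p_{s}}\bigl(\eta-p_{s}\Theta(z_{s})\bigr).
\]
This proves the upper bounds for $\vert q\vert$ and $\Vert q\eta\Vert$.

It remains to see that $q\neq 0$. The fundamental theorem of calculus, applied $m$ times to $z\mapsto 1/z$, gives
\[
\frac{q}{\Pi}=\sum_{s}\frac{(-1)^{\vert s\vert}}{p+s\cdot r}=\frac{m!\,r_{1}\cdots r_{m}}{p^{m+1}}\int_{[0,1]^{m}}\Bigl(1+\frac{y\cdot r}{p}\Bigr)^{-m-1}dy.
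\]
By \eqref{short} we have $\vert y\cdot r/p\vert<1/(m+1)$. Since $\vert\arg(1+z)\vert\leq\pi\vert z\vert/2$ for $\vert z\vert<1$, the integrand has positive real part. So the integral is nonzero.
\end{proof}

\section{Correlation of derivatives of multiplicative functions with characters}

\begin{defn}[Major arcs]
For $Q\in\N$, let $\Maj_{Q}=\{\xi\in\widehat{G}\colon\Vert Q\xi\Vert\leq Q^{2}/\tN\}$.
\end{defn}

If $Q$ divides $Q'$, then $\Maj_{Q}\subset\Maj_{Q'}$. If $Q<\tN$, then multiplication by $Q$ permutes $\widehat{G}$, and so $\vert\Maj_{Q}\vert\leq 9Q^{4}$.

The uniform part of our decomposition will not be multiplicative, so we work in a larger class.

\begin{defn}[Averages of translates]
Let $\mathcal{A}_{N}$ be the set of functions $\chi_{N}*\psi$, where $\chi\in\M$ and $\psi\colon G\to\mathbb{C}$ satisfies $\E_{y}\vert\psi(y)\vert\leq 1$.
\end{defn}

These functions are $1$-bounded. Taking $\psi=\vert G\vert\one_{\{0\}}$ shows that $\chi_{N}\in\mathcal{A}_{N}$.

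\subsection{The major arc property}

\begin{prop}[Major arc property]\label{key}
For all $k\geq 0$ and $\delta>0$ there are $Q,N_{0}\in\N$ and $\kappa>0$ such that the following holds for $N\geq N_{0}$. Let $f\in\mathcal{A}_{N}$ and $\xi\colon G^{k}\to\widehat{G}$, and suppose that the set
\[
H=\bigl\{h\in G^{k}\colon\vert\widehat{\Delta_{h}f}(\xi(h))\vert\geq\delta\bigr\}
\]
has at least $\delta\vert G\vert^{k}$ elements. Then $\partial_{u}\xi(h)\in\Maj_{Q}$ for at least $\kappa\vert G\vert^{2k}$ pairs $(h,u)\in H\times G^{k}$.
\end{prop}

\begin{proof}
Put $\sigma=\frac{1}{3}(\delta^{2}/200)^{2^{k}}$ and $\tau=\sigma^{3}/2$. Let $D_{0}=D_{0}(k,\tau)$ be given by Lemma \ref{rigid}, and let $D_{1}$ be given by Lemma \ref{TK} for $\delta^{2}$ and $D_{0}$. These numbers depend only on $k$ and $\delta$. We take $N\geq D_{1}$ and large enough for Lemma \ref{TK}.

\textbf{Step 1: Using multiplicativity.}
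Choose $c\colon G^{k}\to\mathbb{C}$ with $\vert c\vert=\one_{H}$ and $\E_{h}c(h)\widehat{\Delta_{h}f}(\xi(h))\geq\delta^{2}$. Write
\[
\Delta_{h}f(x)=f(x)\,b_{1}(x,h)\cdots b_{k}(x,h),
\]
where $b_{j}$ collects the factors $\mathcal{C}^{\vert\omega\vert}f(x+\omega\cdot h)$ in which $\omega_{j}$ is the first nonzero entry of $\omega$. Then $b_{j}$ is $1$-bounded and, with $\mathbf{e}_{j}$ the $j$-th coordinate vector,
\begin{equation}\label{inv}
b_{j}(x-v,h+v\mathbf{e}_{j})=b_{j}(x,h)\qquad\text{for all }v\in G.
\end{equation}
In this notation $\E_{x}f(x)W(x)\geq\delta^{2}$, where
\[
W(x)=\E_{h}\,c(h)e(-\xi(h)x)\prod_{j=1}^{k}b_{j}(x,h).
\]
Since $f=\chi_{N}*\psi$ with $\E\vert\psi\vert\leq 1$, there is $y\in G$ with $\vert\E_{x}\chi_{N}(x)W(x+y)\vert\geq\delta^{2}$. Replace $c(h)$ by $c(h)e(-\xi(h)y)$ and $b_{j}(x,h)$ by $b_{j}(x+y,h)$. This preserves the bounds on $c$ and $b_{j}$ and the identity \eqref{inv}, which are all that we use below. For the new function $W$ we have
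\[
\Bigl\vert\sum_{x\in R_{N}}\chi(x)W(x)\Bigr\vert\geq\delta^{2}N^{2}.
\]

Lemma \ref{TK}, applied to $w=\chi\one_{R_{N}}W$, provides $D\in[D_{0},D_{1}]$ and a set $P$. Put $L=\lfloor 2N/D\rfloor$ and $B=B_{L}$. Then
\[
L\geq N/D,\qquad N^{2}/D^{2}\leq\vert B\vert\leq 25N^{2}/D^{2}.
\]
For $p\in P$, the box $B$ contains the set $S_{p}=\{n\in\Zi\colon pn\in R_{N}\}$ and also its difference set $S_{p}-S_{p}$. Define a function on $\Zi\times G^{k}$ by
\[
A_{p}(n,h)=\chi(n)\one_{S_{p}}(n)\,c(h)\,e(-p\xi(h)n).
\]
Since $\chi(pn)=\chi(p)\chi(n)$ and $\vert\chi(p)\vert=1$, the conclusion of Lemma \ref{TK} implies
\begin{equation}\label{dilated}
\Bigl\vert\E_{n\in B}\E_{h}\,A_{p}(n,h)\prod_{j=1}^{k}b_{j}(pn,h)\Bigr\vert\geq\frac{\delta^{2}}{200}\qquad\text{for all }p\in P.
\end{equation}

\textbf{Step 2: Removing the functions $b_{j}$.}
Fix $p\in P$. For $v\in\Zi$, let $T_{j}^{v}(n,h)=(n-v,h+pv\mathbf{e}_{j})$. Let $A$ and $b$ be functions on $\Zi\times G^{k}$. Suppose that $A$ is supported on $S_{p}\times G^{k}$, and that $b$ is $1$-bounded and invariant under $T_{j}^{v}$ for all $v$. We claim that
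\begin{equation}\label{CS}
\bigl\vert\E_{n\in B}\E_{h}\,A(n,h)b(n,h)\bigr\vert^{2}\leq\E_{v\in B}\E_{n\in B}\E_{h}\,A(n,h)\overline{A(T_{j}^{v}(n,h))}.
\end{equation}
Indeed, $b(n,h-pn\mathbf{e}_{j})=b(0,h)$ does not depend on $n$. So the substitution $h\mapsto h-pn\mathbf{e}_{j}$ and the Cauchy--Schwarz inequality bound the left side by
\[
\E_{h}\bigl\vert\E_{n\in B}A(n,h-pn\mathbf{e}_{j})\bigr\vert^{2}=\frac{1}{\vert B\vert^{2}}\sum_{n,n'\in S_{p}}\E_{h}\,A(n,h)\overline{A(n',h+p(n-n')\mathbf{e}_{j})}.
\]
Putting $v=n-n'$, which lies in $B$, gives \eqref{CS}.

By \eqref{inv}, the function $b_{j}(pn,h)$ is invariant under the maps $T_{j}^{v}$, and so are its translates. We apply \eqref{CS} to \eqref{dilated} for $j=1,\dots,k$ in turn. At the $j$-th stage, $b$ is the product of the translates and conjugates of $b_{j}$ that are present, $A$ is the product of all other factors, and the new variable is called $t_{j}$. By convexity, the square may be moved inside the average over $t_{1},\dots,t_{j-1}$. The outcome is
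\[
\Bigl\vert\E_{t\in B^{k}}\E_{h}\E_{n\in B}\prod_{\omega\in\{0,1\}^{k}}\mathcal{C}^{\vert\omega\vert}A_{p}(n-\omega\cdot t,h+pt_{\omega})\Bigr\vert\geq\Bigl(\frac{\delta^{2}}{200}\Bigr)^{2^{k}}=3\sigma.
\]

In this product, the values of $\chi$ multiply to
\[
g_{t}(n)=\prod_{\omega}\mathcal{C}^{\vert\omega\vert}\chi(n-\omega\cdot t).
\]
The cutoffs multiply to $\one_{K_{p,t}}(n)$, where $K_{p,t}\subset\mathbb{C}$ is an intersection of squares and hence is convex. The remaining factors multiply to $e(-p\,\partial_{pt}\xi(h)\,n)$ times a number which is independent of $n$ and has modulus at most $\one_{H}(h)$. Averaging over $p$, we obtain
\begin{equation}\label{large}
\E_{t\in B^{k}}\E_{p\in P}\E_{h}\,\one_{H}(h)\Bigl\vert\E_{n\in B}\,g_{t}(n)\one_{K_{p,t}}(n)e\bigl(-p\,\partial_{pt}\xi(h)\,n\bigr)\Bigr\vert\geq 3\sigma.
\end{equation}
Two features of \eqref{large} matter: $g_{t}$ does not depend on $(h,p)$, and $\sigma$ does not depend on $D$.

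\textbf{Step 3: Locating the frequencies.}
Call $t\in B^{k}$ \emph{good} if the modulus in \eqref{large} is at least $\sigma$ for at least $\sigma\vert G\vert^{k}\vert P\vert$ pairs $(h,p)\in H\times P$. For any other $t$, the average over $p$ and $h$ is at most $2\sigma$. So there are at least $\sigma\vert B\vert^{k}$ good $t$.

Fix a good $t$, and put $\rho=1/(\sigma^{2}L)$. By Lemma \ref{few} for $g_{t}$ and the pigeonhole principle, there are $\eta\in\T$ and a set $E_{t}\subset H\times P$ such that $\vert E_{t}\vert\geq\tau\vert G\vert^{k}\vert P\vert$ and
\[
\Vert p\,\partial_{pt}\xi(h)-\eta\Vert\leq\rho\qquad\text{for all }(h,p)\in E_{t}.
\]
Let $q$ be given by Lemma \ref{rigid}, with $t$ reduced modulo $\tN$. For $(h,p)\in E_{t}$ we get
\[
\Vert qp\,\partial_{pt}\xi(h)\Vert\leq\vert q\vert\rho+\Vert q\eta\Vert\leq 2(4D)^{2^{m}}\rho,\qquad m=2^{k}.
\]
Now $D\leq D_{1}$ and $\rho\leq 200\ell D_{1}/(\sigma^{2}\tN)$. So there is an integer $M=M(k,\delta)$ with
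\[
0<\vert qp\vert\leq M,\qquad\Vert qp\,\partial_{pt}\xi(h)\Vert\leq M/\tN.
\]
The integer $Q=(M^{2})!$ is a multiple of $\vert qp\vert^{2}$, and hence of $qp$. Therefore $\Vert Q\,\partial_{pt}\xi(h)\Vert\leq QM/\tN$, and $\partial_{pt}\xi(h)\in\Maj_{Q}$.

This holds for at least $\sigma\tau\vert B\vert^{k}\vert G\vert^{k}\vert P\vert$ triples $(t,h,p)\in B^{k}\times H\times P$. So for some $p\in P$ it holds for at least $\sigma\tau\vert B\vert^{k}\vert G\vert^{k}$ pairs $(t,h)$. The map $t\mapsto u=pt$ from $B^{k}$ to $G^{k}$ is injective, because $pB$ has diameter at most $8\sqrt{2}N<\tN$. Since $\vert B\vert\geq\vert G\vert/(200\ell D_{1})^{2}$, the proposition follows with $\kappa=\sigma\tau(200\ell D_{1})^{-2k}$.
\end{proof}

\subsection{Reduction to the $U^{2}$-norm}
The case $k=0$, $f=\chi_{N}$ of Proposition \ref{key} is the following form of Daboussi's theorem (compare \cite{DD} and \cite[Section 5]{S1}).

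\begin{cor}[Large Fourier coefficients]\label{dab}
For every $\delta>0$ there are $Q,N_{0}\in\N$ such that $\vert\widehat{\chi_{N}}(\xi)\vert<\delta$ whenever $N\geq N_{0}$, $\chi\in\M$ and $\xi\in\widehat{G}\setminus\Maj_{Q}$.
\end{cor}

The cases $k\geq 1$ take the place of the inverse theorem.

\begin{cor}[Degree lowering]\label{lower}
For all $d\geq 2$ and $\eps>0$ there are $\eps'>0$ and $N_{0}$ such that, for $N\geq N_{0}$, every $f\in\mathcal{A}_{N}$ with $\Vert f\Vert_{U^{d}}\geq\eps$ satisfies $\Vert f\Vert_{U^{2}}\geq\eps'$.
\end{cor}

\begin{proof}
By induction on $d$, it suffices to assume that $\Vert f\Vert_{U^{k+2}}\geq\eps$ with $k\geq 1$, and to bound $\Vert f\Vert_{U^{k+1}}$ from below in terms of $k$ and $\eps$.

Put $\delta=\frac{1}{2}\eps^{2^{k+2}}$. For $h\in G^{k}$, let $\xi(h)$ be a frequency at which $\vert\widehat{\Delta_{h}f}\vert$ is largest. By \eqref{rec} and \eqref{U2} we have $\E_{h}\vert\widehat{\Delta_{h}f}(\xi(h))\vert\geq 2\delta$. So the set $H$ of Proposition \ref{key} has at least $\delta\vert G\vert^{k}$ elements. Let $Q$ and $\kappa$ be given by that proposition, and assume $N\geq Q$.

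Among the pairs $(h,u)$ that it provides, we pigeonhole the values of $h'=h+u\in G^{k}$ and $\theta=\partial_{u}\xi(h)\in\Maj_{Q}$. We find $h'$ and $\theta$ such that $\xi$ agrees with the function
\[
\zeta(h)=\theta-\sum_{\omega\neq 0}(-1)^{\vert\omega\vert}\xi\bigl(h+(h'-h)_{\omega}\bigr)
\]
at no fewer than $\kappa\vert G\vert^{k}/(9Q^{4})$ points of $H$. A term with $\omega_{j}=1$ does not depend on $h_{j}$. So $\zeta=\zeta_{1}+\dots+\zeta_{k}$, where $\zeta_{j}\colon G^{k}\to\widehat{G}$ is independent of $h_{j}$. Expanding the square, we have
\[
\frac{\kappa\delta^{2}}{9Q^{4}}\leq\E_{h}\bigl\vert\widehat{\Delta_{h}f}(\zeta(h))\bigr\vert^{2}=\E_{x,y\in G}\,\E_{h}\,\Delta_{h}(\Delta_{y}f)(x)\prod_{j=1}^{k}e(\zeta_{j}(h)y).
\]
Fix $x$ and $y$. Every factor on the right, apart from $\mathcal{C}^{k}\Delta_{y}f(x+h_{1}+\dots+h_{k})$, is independent of some $h_{j}$. By \eqref{box}, H\"older's inequality and \eqref{rec}, the right side is at most
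\[
\E_{y}\Vert\Delta_{y}f\Vert_{U^{k}}\leq\Vert f\Vert_{U^{k+1}}^{2}.\qedhere
\]
\end{proof}

\section{Proof of the decomposition theorem}

\subsection{Set up}
Let $Q\in\N$ and $N\geq Q^{3}$, and let $Q^{*}\in\mathbb{Z}$ be an inverse of $Q$ modulo $\tN$. Define
\[
\phi_{Q}(x)=\sum_{\substack{a,b\in\mathbb{Z}\\ \vert a\vert,\vert b\vert<Q^{3}}}\Bigl(1-\frac{\vert a\vert}{Q^{3}}\Bigr)\Bigl(1-\frac{\vert b\vert}{Q^{3}}\Bigr)e\Bigl(\frac{Q^{*}(a+bi)x}{\tN}\Bigr).
\]
This is a product of two dilated Fej\'er kernels, one in each coordinate of $x$, so it is a kernel on $G$. For $\xi=\xi_{1}+\xi_{2}i\in\widehat{G}$ with $\xi_{1},\xi_{2}\in\mathbb{R}/\mathbb{Z}$, we have
\[
\widehat{\phi_{Q}}(\xi)=\prod_{j=1}^{2}\max\Bigl\{0,\,1-\frac{\tN\Vert Q\xi_{j}\Vert}{Q^{3}}\Bigr\}.
\]
We record three consequences.

(a) If $Q$ divides $Q'$ and $N\geq Q'^{3}$, then $0\leq\widehat{\phi_{Q}}\leq\widehat{\phi_{Q'}}\leq 1$. This is because $\Vert Q'\xi_{j}\Vert\leq(Q'/Q)\Vert Q\xi_{j}\Vert$.

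(b) On $\Maj_{Q}$ we have $\widehat{\phi_{Q}}\geq(1-1/Q)^{2}\geq 1-2/Q$.

(c) For $\chi\in\M$, $x\in G$ and $u\in\{1,i\}$,
\[
\vert\chi_{N}*\phi_{Q}(x+Qu)-\chi_{N}*\phi_{Q}(x)\vert\leq 4Q^{6}\cdot\frac{2\pi Q^{3}}{\tN}\leq\frac{Q^{9}}{N}.
\]
Indeed, $\phi_{Q}$ has at most $4Q^{6}$ frequencies $\xi$, and each satisfies $\vert e(Qu\xi)-1\vert\leq 2\pi Q^{3}/\tN$.

\subsection{Weak $U^{d}$ decomposition}

\begin{thm}[Weak $U^{d}$ decomposition theorem]\label{weak}
For all $d\geq 2$ and $\eps>0$ there are positive integers $Q_{0}(d,\eps)$ and $N_{0}(d,\eps)$ such that
\[
\Vert\chi_{N}-\chi_{N}*\phi_{Q}\Vert_{U^{d}}\leq\eps
\]
for every $\chi\in\M$, every multiple $Q\in\N$ of $Q_{0}$ and every $N\geq\max\{N_{0},Q^{3}\}$.
\end{thm}

\begin{proof}
Let $\eps'$ be given by Corollary \ref{lower} for $d$ and $\eps/2$, and put $\delta=\eps'^{2}/2$. Let $Q_{0}\geq 1/\delta$ be a multiple of the integer given by Corollary \ref{dab} for $\delta$. Take $N_{0}$ large enough for both corollaries.

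The function $f=\frac{1}{2}(\chi_{N}-\chi_{N}*\phi_{Q})$ belongs to $\mathcal{A}_{N}$, and $\widehat{f}=\frac{1}{2}\widehat{\chi_{N}}\,(1-\widehat{\phi_{Q}})$. We have $\vert\widehat{f}\vert\leq\delta$ on $\Maj_{Q}$ by (b), and off $\Maj_{Q}$ by Corollary \ref{dab}. So $\Vert f\Vert_{U^{2}}\leq\delta^{1/2}<\eps'$ by \eqref{U2}. Corollary \ref{lower} now gives $\Vert f\Vert_{U^{d}}<\eps/2$.
\end{proof}

\subsection{Strong $U^{d}$ decomposition}

\begin{proof}[Proof of Theorem \ref{main}]
Put $J=\lceil V^{2}/\eps^{2}\rceil$ and $Q_{1}=1$. For $1\leq j\leq J$, put
\[
Q_{j+1}=Q_{j}\cdot Q_{0}\bigl(d,\,1/F(Q_{j},Q_{j}^{9},\eps)\bigr).
\]
Choose $C\geq Q_{J+1}^{9}$ larger than the $J$ corresponding values of $N_{0}$ in Theorem \ref{weak}. Let $N\geq C$, and for $\chi\in\M$ write $\chi^{(j)}=\chi_{N}*\phi_{Q_{j}}$.

By (a), for each $\xi$ the increments $\widehat{\phi_{Q_{j+1}}}(\xi)-\widehat{\phi_{Q_{j}}}(\xi)$ are non-negative and have sum at most $1$. So their squares have sum at most $1$, and Parseval's identity gives
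\[
\sum_{j=1}^{J}\E_{x}\bigl\vert\chi^{(j+1)}(x)-\chi^{(j)}(x)\bigr\vert^{2}\leq\sum_{\xi}\vert\widehat{\chi_{N}}(\xi)\vert^{2}\leq 1.
\]
By the Cauchy--Schwarz inequality, $\sum_{j\leq J}\E_{x}\vert\chi^{(j+1)}(x)-\chi^{(j)}(x)\vert\leq\sqrt{J}$. Each term is a continuous function of $\chi$. Integrating with respect to $\nu$, we find $j\leq J$ such that
\[
\E_{x}\int_{\M}\bigl\vert\chi^{(j+1)}(x)-\chi^{(j)}(x)\bigr\vert\,d\nu(\chi)\leq\frac{V}{\sqrt{J}}\leq\eps.
\]
Take $Q=Q_{j}$, $R=Q_{j}^{9}$, $\phi_{N,1}=\phi_{Q_{j}}$, $\phi_{N,2}=\phi_{Q_{j+1}}$, and
\[
\chi_{N,s}=\chi^{(j)},\qquad\chi_{N,e}=\chi^{(j+1)}-\chi^{(j)},\qquad\chi_{N,u}=\chi_{N}-\chi^{(j+1)}.
\]
Properties (i) and (iv) hold by construction. Property (ii) is (c). Property (iii) follows from Theorem \ref{weak} and the choice of $Q_{j+1}$.
\end{proof}

\begin{rem}\label{mass}
The constant $C$ has to depend on $V$. To see this, take $d=3$, $\eps=1$ and $F(Q,R,\eps)=AR$, where $A$ is large in terms of $\ell$. Suppose that a single $C$ works for all $V$. Let $N\geq 4C^{2}$, and let $\nu$ be the point mass of size $V$ at $\chi=1$. Put
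\[
a=Q\lfloor N/(2QR)\rfloor,\qquad X=\{x\in R_{N}\colon\operatorname{Re}x>N-a\},\qquad g=\one_{X}-\one_{X+a}.
\]
For $x\in X$ we have $\chi_{N}(x)-\chi_{N}(x+a)=1$, while $\vert\chi_{N,s}(x)-\chi_{N,s}(x+a)\vert\leq 1/2$ by (ii). Since $a\geq N/(4R)$, it follows that
\[
\bigl\vert\E_{x}\,g(x)\bigl(\chi_{N,u}(x)+\chi_{N,e}(x)\bigr)\bigr\vert\geq\frac{\vert X\vert}{2\vert G\vert}\geq\frac{1}{8(200\ell)^{2}R}.
\]
As $X$ is a rectangle, $\sum_{\xi}\vert\widehat{g}(\xi)\vert^{4/3}=O(1)$. By H\"older's inequality and (iv), the left side is at most $O(\Vert\chi_{N,u}\Vert_{U^{2}})+1/V$. The $U^{2}$-norm is at most the $U^{3}$-norm, so by (iii) this is $O(1/(AR))+1/V$. For large $V$ we have a contradiction.
\end{rem}

\end{document}
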